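\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\mC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\YY}{\mathcal Y}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\bH}{{\bf H}}

\begin{document}

\title{Quantum-classical duality for orthogonal\\ and symplectic spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the classical dual of the rational spin chains with $O(n)$- and $Sp(n)$-invariant $R$-matrices. It is the usual $N$-body Ruijsenaars--Schneider model, but the level set of the integrals of motion is replaced by a different Lagrangian variety. Away from a singular divisor, this variety consists of the initial data for which an explicit flow of the hierarchy returns the particles to their positions with reversed momenta. We prove that the eigenvalues of the transfer matrix are in bijection with the points of this variety at which the particles sit at the inhomogeneities. The result covers all semisimple twists, homogeneous chains and the Gaudin limit. Unless the centralizer of the twist has an even orthogonal factor, the variety is smooth and the duality also accounts for all multiplicities.
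\end{abstract}

\section{Introduction: quantum-classical duality}

The spectral problem for a spin chain with $N$ inhomogeneous sites can be turned into a problem about $N$ classical particles. Placing the particles at the inhomogeneities selects a Lagrangian fibre in their phase space, and the chain selects a second Lagrangian subvariety. The two meet in finitely many points, and the velocities at these points are the eigenvalues of the quantum Hamiltonians. This phenomenon is called quantum-classical duality. It appeared in the study of quantum cohomology \cite{GK}, Knizhnik--Zamolodchikov equations \cite{MTV}, tau-functions \cite{AKLTZ} and gauge theories \cite{GaK}. For rational spin chains it was derived from the Bethe ansatz in \cite{GZZ}.

We recall the basic case. The \underline{$GL(n)$ chain} is built from the $R$-matrix $1+P/x$, a twist $g$ and inhomogeneities $z_1,\dots,z_N$. Its commuting Hamiltonians $\bH_i$ are the residues of the transfer matrix at $x=z_i$. The rational \underline{Ruijsenaars--Schneider model} \cite{RS}, with positions $z_i$ and velocities $H_i$, has the Lax matrix
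\begin{equation}\label{lax}
L_{ij}=\frac{H_i}{z_i-z_j+1}\,,\qquad i,j=1,\dots,N .
\end{equation}
The \underline{duality} says that if $H_1,\dots,H_N$ are joint eigenvalues of the $\bH_i$, then $\tr L^j$ equals the corresponding eigenvalue of $\sum_i g_i^j$, where $g_i$ is $g$ acting at the site $i$. The second Lagrangian therefore lies in a level set of the integrals of motion.

Trigonometric \cite{BLZZ} and supersymmetric \cite{TZZ} versions are known. Vasilyev, Zabrodin and Zotov \cite{VZZ} showed that a Gaudin magnet with a boundary is dual to a Calogero--Moser model of type B, C or D. Koroteev, Shim and Singh \cite{KSS} related open XXZ chains to Ruijsenaars--Schneider models of these types. In all these works the bulk $R$-matrix is of general linear type. As far as we know, no classical dual has been found for the chains whose own symmetry is orthogonal or symplectic \cite{ZZ,Resh}. An obstacle is visible already for two sites: in the singlet state the eigenvalues of (\ref{lax}) depend on $z_1-z_2$, so no level set of its spectral invariants contains this state for all $z$.

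{\bf Purpose of the paper} is to construct this dual and to prove that it is exact. The classical model is still (\ref{lax}), and only the second Lagrangian changes. Put $\ep=1$ for $O(n)$, $\ep=-1$ for $Sp(n)$, and
\begin{equation}\label{Phi}
\Phi(u)=\frac{\big(u^{-n/2}\det(u-g)\big)^{\ep}}{u-u^{-1}}\,.
\end{equation}
When the spectrum of $L$ avoids the zeros and poles of $\Phi$, our criterion is the following.
\begin{quote}
{\em The numbers $H_i$ are joint eigenvalues if and only if the flow with Hamiltonian $\tr\log\Phi(L)$ returns the particles to their positions, with reversed momenta, in unit time.}
\end{quote}
Thus a boundary of the chain corresponds to a reflection of space in the classical model, while an invariant bilinear form corresponds to a reflection of time. In general the criterion is a bilinear identity for the Baker function. We prove it for every semisimple twist, and we allow the inhomogeneities to coincide. As a consequence, the transfer matrix alone separates the multiplets of the periodic homogeneous $O(2r+1)$ and $Sp(2r)$ chains of any length.

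Several ideas come from earlier work. Nested Bethe equations were interpreted as discrete time particle dynamics in \cite{NRK,KLWZ}. Functional relations for orthogonal and symplectic models were obtained from those of general linear type in \cite{KOSY,Tsuboi}, and self-dual differential operators appear in the corresponding Gaudin models \cite{MV}. Our bilinear identity generalizes those of the BKP and CKP hierarchies \cite{DJKM}; the relation between CKP and turning points is due to \cite{KZ}. Fusion relations evaluated at the inhomogeneities are used in separation of variables \cite{MN}. Deducing simplicity of the spectrum from a regular representation is the method used for $\mathfrak{gl}_n$ in \cite{MTV2}. The main new tool is Proposition 1, which says that all compositions of B\"acklund transformations of the Calogero--Moser spaces have smooth Lagrangian graphs, even when their parameters coincide.

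Section 2 describes the classical model and the new Lagrangian. Section 3 treats the quantum chains. The duality is stated and proved in Section 4, and Section 5 lists what remains open. Proposition 1 is proved in the appendix.

\section{Ruijsenaars--Schneider model and time reversal}

Let $V=\mC^n$ carry a nondegenerate bilinear form with isometry group $G=O(n)$, $n\ge3$, or $G=Sp(n)$, $n=2r\ge 2$. Put
$$
\delta=\ep n,\qquad \ka=\delta/2-1\neq0 .
$$
The twist $g\in G$ is semisimple, with eigenspaces $V_\la$. Its centralizer $G_g$ is the product of the isometry groups of $V_1$ and $V_{-1}$ and of the groups $GL(V_\la)$, one for each pair $\la\ne\la^{-1}$. We call $g$ \underline{admissible} unless $G=O(n)$ and one of $V_{\pm1}$ has positive even dimension. The function (\ref{Phi}) satisfies $\Phi(1/u)=\pm\Phi(u)$. Branches of powers of $u$ will only affect constant factors.

\paragraph{Phase space.} The Calogero--Moser space $\CC_N$ consists of quadruples $c=(A,L,v,w)$ of two $N\times N$ matrices, a column and a row, taken up to conjugation, with
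\begin{equation}\label{cm}
[A,L]+1=vw .
\end{equation}
It is a smooth irreducible affine symplectic variety of dimension $2N$ \cite{Wilson}. Where $A$ has distinct eigenvalues one can take
\begin{equation}\label{chart}
A=\diag(\zeta_i),\qquad v_i=w_i=1,\qquad L_{ii}=p_i,\qquad L_{ij}=\frac1{\zeta_i-\zeta_j}\,,
\end{equation}
and the symplectic form is $\sum d\zeta_i\wedge dp_i$. Where $L=\diag(u_i)$ it is $\sum dA_{ii}\wedge du_i$. The Hamiltonian $\tr f(L)$ generates the flow $A\mapsto A+tf'(L)$.

The Ruijsenaars--Schneider phase space is the open subset $\CC_N^*$ where $\det L\ne0$. The positions $z_i$ are the eigenvalues of $X=AL$, and
\begin{equation}\label{rs}
XL-LX+L=v\,wL .
\end{equation}
For $X=\diag(z_i)$ with generic $z_i$, the gauge $wL=(1,\dots,1)$, $v_i=H_i$ gives (\ref{lax}). The \underline{time reversal}
$$
\sigma(A,L,v,w)=\big(L^TA^TL^T,\ (L^T)^{-1},\ w^T,\ v^T\big)
$$
is an involution which replaces $X$ by $X^T$. It acts by $(A_{ii},u_i)\mapsto(u_i^2A_{ii},u_i^{-1})$, so it is antisymplectic. By the Cauchy determinant formula, the velocities $\tilde H_i=(L^{-1})_{ii}$ of $\sigma c$ satisfy
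\begin{equation}\label{HH}
H_i\tilde H_i=\prod_{j\ne i}\Big(1-\frac1{(z_i-z_j)^2}\Big).
\end{equation}

Put $q(x)=\det(x-X)$, and define polynomials $h,\tilde h$ of degree less than $N$ by
$$
\frac{h(x)}{q(x)}=\tr L(x-X)^{-1}=wL(x-X)^{-1}v,\qquad
\frac{\tilde h(x)}{q(x)}=\tr L^{-1}(x-X)^{-1}.
$$
By continuity, (\ref{HH}) gives at all points
\begin{equation}\label{cong}
h(x)\tilde h(x)\equiv-q(x+1)q(x-1)\pmod{q(x)} .
\end{equation}
Let $U$ be the set of monic polynomials $q$ of degree $N$ whose roots satisfy
\begin{equation}\label{U}
z_i-z_j\ne\pm1,\ \pm\ka .
\end{equation}
Multiple roots are allowed. Let $\CC_U\subset\CC_N^*$ be the preimage of $U$.

Then $(q,h)$ are global coordinates on $\CC_U$, subject only to $h$ being coprime to $q$. Indeed, coprimality follows from (\ref{cong}). It implies that $(X,v,wL)$ is a minimal realization of $h/q$, which is unique up to conjugation, and (\ref{rs}) then determines $L$. Conversely, for the companion matrix realization of any coprime pair, the solution of (\ref{rs}) has $\det L=\prod_ih(z_i)/\prod_{i,j}(z_i-z_j+1)\neq0$.

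\paragraph{Baker functions.} For $c\in\CC_N^*$ put
\begin{equation}\label{psi}
\begin{aligned}
\psi_+(x,u)&=u^{x}\big(1-wL(u-L)^{-1}(x-X)^{-1}v\big),\\
\psi_-(x,u)&=u^{-x}\big(1+wL(x-X)^{-1}(u-L)^{-1}v\big).
\end{aligned}
\end{equation}
For distinct $z_i$ satisfying (\ref{U}), substitution of (\ref{lax}) gives
\begin{equation}\label{psires}
\Res_{x=z_i}\psi_\pm(x,u)=\mp H_i\,\psi_\pm(z_i\mp1,u).
\end{equation}

The dependence on $u$ is described by Wilson's adelic Grassmannian. For $c\in\CC_N$ consider
\begin{equation}\label{W}
W(c)=\big\{f(u)+w(u-L)^{-1}\xi\ :\ f(L)v=A\xi\big\},
\end{equation}
where $\xi\in\mC^N$ and $f$ is holomorphic near the spectrum of $L$. Suppose $L$ is block diagonal, with disjoint spectra of the blocks. Then (\ref{cm}) determines the off-diagonal blocks of $A$, the diagonal blocks form smaller quadruples, and (\ref{W}) splits into the same conditions for these quadruples. In this way we get a space $W_\la=W_\la(c)$ of meromorphic germs at each $\la\in\mC$. It is the space $\OO_\la$ of holomorphic germs if $\la$ is not an eigenvalue of $L$.

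A space of germs has {\em type} $\nu$, a partition, if it contains all germs of sufficiently high order and the orders of its elements are $j-1-\nu_j$, $j\ge1$. These are exactly the spaces of index zero relative to $\OO_\la$. The spaces of type $\nu$ form a Schubert cell isomorphic to $\mC^{|\nu|}$. We use five facts.

(i) Wilson's theorem \cite{Wilson} (see also \cite{Bellamy}): the map $c\mapsto(W_\la)$ is a bijection from $\CC_N$ onto the collections whose types satisfy $\sum_\la|\nu(\la)|=N$. It is an isomorphism over each product of cells, and $|\nu(\la)|$ is the multiplicity of the eigenvalue $\la$ of $L$.

(ii) Passing to the diagonal blocks is a local symplectic isomorphism between $\CC_N$ and a product of smaller Calogero--Moser spaces. This is clear from the form $\sum dA_{ii}\wedge du_i$.

(iii) If $\phi$ is holomorphic and invertible near the spectrum of $L$, then
$$
\phi\, W(A,L,v,w)=W\big(A+\phi'(L)\phi(L)^{-1},L,v,w\big).
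$$
To check this, replace $\xi$ by $\phi(L)\xi$ and use the consequence of (\ref{cm})
$$
\frac1{2\pi i}\oint\phi(u)(u-L)^{-1}vw(u-L)^{-1}du=\phi'(L)+[A,\phi(L)].
$$

(iv) The annihilator $W_\la^\perp$ for the pairing $\Res f_1f_2\,du$ is $W_\la(-A^T,L^T,w^T,v^T)$. Indeed, the two spaces are orthogonal by (\ref{W}), and both have index zero. Substituting $1/u$ for $u$ in (\ref{W}) now gives
\begin{equation}\label{Wsigma}
W_\la(\sigma c)=\big\{u^{-1}f(1/u):f\in W_{1/\la}^\perp(c)\big\}.
\end{equation}

(v) The germs of $\psi_+(x,\cdot)$, $x\in\mC$, span $W_\la$ modulo germs of arbitrarily high order. The germs of $\psi_-$ span $W_\la^\perp$ in the same sense. Indeed, (iii) with $\phi=u^x$ shows that $\psi_+\in W(c)$. It also shows that for generic $x$ this property determines $\psi_+$ among the products of $u^x$ with rational functions equal to $1$ at infinity and having poles only in the spectrum of $L$. Let $\chi=\det(u-L)$. Then $\chi\psi_+=Du^x$, where $D$ is a monic difference operator of order $N$ in $x$. A collection of germs $(f_\la)$ is orthogonal to all $\psi_+(x,\cdot)$ exactly when $D$ kills the quasi-polynomial $\sum_\la\Res u^xf_\la\chi^{-1}du$. Modulo $\bigoplus\chi\OO_\la$, such collections form a space of dimension at most $N$, and $\bigoplus W_\la^\perp$ already has this dimension. The same argument applies to $\psi_-$ and to Wilson's function
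\begin{equation}\label{wilson}
\psi(x,u)=e^{xu}\big(1-w(u-L)^{-1}(x-A)^{-1}v\big).
\end{equation}

\paragraph{Reversible states.} For $\la\in\mC^*$ put
\begin{equation}\label{B}
B_\la(x,y)=\Res_{u=\la}\ \Phi(u)^{\ep}\,\psi_\ep(x,u)\,\psi_\ep(y,u^{-1})\,\frac{du}{u}\,.
\end{equation}
Call $\la$ {\em exceptional} if $G=O(n)$, $\la=\pm1$ and $\dim V_\la$ is even, possibly zero.

\noindent{\bf Definition.} {\em A point $c\in\CC_N^*$ is reversible if $B_\la(x,y)$ vanishes identically for every non-exceptional $\la$, and has the form $b_1(x)b_2(y)$ for every exceptional $\la$. The set of reversible points is denoted by $\ZZ_g$.}

By (v), these conditions concern the rank of the pairing (\ref{B}) on $W_\la\times W_{1/\la}$ if $\ep=1$, and on $W^\perp_\la\times W^\perp_{1/\la}$ if $\ep=-1$. The space $\Phi W_\la$ has index $-\ord_\la\Phi$. For admissible $g$, the only poles of $\Phi^\ep$ in $\mC^*$ are simple poles at the exceptional points. Hence, by (\ref{Wsigma}), for admissible $g$ the point $c$ is reversible exactly when
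\begin{equation}\label{nested}
\hbox{for each $\la\in\mC^*$, one of the spaces $\Phi W_\la(c)$, $W_\la(\sigma c)$ contains the other.}
\end{equation}

Let $\Sigma$ consist of $\pm1$ and the eigenvalues of $g$. For any $g$ and $\la\notin\Sigma$, the condition at $\la$ is $\Phi W_\la(c)=W_\la(\sigma c)$. If the spectrum of $L$ avoids the zeros and poles of $\Phi$, then by (iii) reversibility means that the time one flow of $\tr\log\Phi(L)$ takes $c$ to $\sigma c$. This is the criterion given in the introduction.

\noindent{\bf Proposition 1.} {\em Let $\Phi$ be any nonzero rational function multiplied by a power of $u$. Let $\HH_\Phi$ be the set of pairs $(c,c')\in\CC^*_N\times\CC^*_{N'}$ such that for each $\la\in\mC^*$ one of the spaces $\Phi W_\la(c)$, $W_\la(c')$ contains the other. Then $\HH_\Phi$ is a closed Lagrangian submanifold for the difference of the symplectic forms. For rational $\Phi$, the same holds in $\CC_N\times\CC_{N'}$ with $\la\in\mC$.}

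The proof is in the appendix.

\noindent{\bf Proposition 2.} {\em For admissible $g$, the set $\ZZ_g$ is a closed Lagrangian submanifold of $\CC_N^*$. The number of its connected components is at most the number of inequivalent irreducible representations of $G_g$ occurring in $V^{\otimes N}$.}

\noindent{\em Proof.} The map $(c,c')\mapsto(\sigma c',\sigma c)$ is a symplectic involution. It preserves $\HH_\Phi$, by (\ref{Wsigma}) and the symmetry of $\Phi$. Its fixed points in $\HH_\Phi$ are the pairs $(c,\sigma c)$ with $c\in\ZZ_g$. The fixed set of a symplectic involution in an invariant Lagrangian submanifold is a Lagrangian submanifold of the ambient fixed set. This proves the first claim. The argument also works for orthogonal spaces of dimension $n\le2$.

In a given component, choose a point where the total multiplicity of the eigenvalues of $L$ lying in $\Sigma$ is minimal. Near this point these multiplicities are constant. By (ii), $\ZZ_g$ is locally a product of Lagrangian submanifolds, one for each set $\{\la,1/\la\}$.

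For $\la\notin\Sigma$ the block at $\la$ is arbitrary and determines the block at $1/\la$, so we may assume that the eigenvalues outside $\Sigma$ are simple. For $\la\in\Sigma$ the factor lies in a finite union of cells, or of products of two cells, of its own dimension. It therefore contains an open subset of one of them. The reversibility condition is algebraic, so it holds on this entire cell or product. The component thus contains the connected family formed by these cells and by arbitrary pairs of simple eigenvalues outside $\Sigma$. Consequently the component is determined by the types $\nu(\la)$, $\la\in\Sigma$, and $N-\sum_{\la\in\Sigma}|\nu(\la)|$ is even and nonnegative.

We now bound these types. Let $m=|\ord_\la\Phi|$. Put $\widehat W_\la=W_\la$ if $\ord_\la\Phi\ge0$ and $\widehat W_\la=W_\la^\perp$ otherwise. Let $\hat\nu(\la)$ be its type, which is $\nu(\la)$ or its transpose. Condition (\ref{nested}) says that $\widehat W_\la$ and $\widehat W_{1/\la}$ are orthogonal for a residue pairing whose weight has a zero of order $m$.

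Take two different vectors $f_1,f_2$ from echelon bases of these spaces. Any term of higher order can be added to $f_1$ without leaving the cell. If $m+\ord f_1+\ord f_2<0$, then either the pairing of $f_1$ and $f_2$ is nonzero, or it becomes nonzero after such an addition. So this sum is nonnegative. If $\la=\pm1$ and $m$ is odd, the pairing is symmetric and the same argument applies to $f_1=f_2$. We obtain
$$
\begin{array}{ll}
\hat\nu_1(\la)+\hat\nu_1(1/\la)\le\dim V_\la&\hbox{for }\la\ne\pm1,\\[2pt]
\hat\nu_1(\la)+\hat\nu_2(\la)\le\dim V_\la&\hbox{for }\la=\pm1,\ \dim V_\la\hbox{ odd},\\[2pt]
2\hat\nu_1(\la)\le\dim V_\la&\hbox{for }\la=\pm1,\ \dim V_\la\hbox{ even}.
\end{array}
$$
In the last case $G=Sp(n)$ or $V_\la=0$.

These are exactly the conditions for the transposed partitions to label nonzero traceless tensors of the general linear, orthogonal and symplectic factors of $G_g$ \cite{Weyl,Koike}. Different labels give inequivalent irreducible representations. Each of them occurs in $V^{\otimes N}$, as one sees by tensoring with copies of the invariant form. $\blacksquare$

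\section{Spin chains with $O(n)$ and $Sp(n)$ symmetry}

Let $\sP$ be $\ep$ times the permutation of $V\otimes V$. Let $\sQ=\sP^{t_1}=\sP^{t_2}$, where $t$ denotes the adjoint with respect to the form, and write $\str=\ep\tr$ for each copy of $V$. Then $\sP\sQ=\sQ\sP=\sQ$ and $\sQ^2=\delta\sQ$. The $R$-matrix \cite{ZZ,Resh}
\begin{equation}\label{R}
R(x)=1+\frac{\sP}{x}-\frac{\sQ}{x+\ka}
\end{equation}
solves the Yang--Baxter equation and satisfies $R(x)R(-x)=1-x^{-2}$ and $R(x)^{t_2}=R(-x-\ka)$. The transfer matrices
\begin{equation}\label{t}
{\bf t}(x)=\str_0\sT_0(x),\qquad \sT_0(x)=g_0R_{01}(x-z_1)\cdots R_{0N}(x-z_N),
\end{equation}
act on $V^{\otimes N}$ and commute with each other and with $G_g$. For $q(x)=\prod(x-z_i)$ in $U$ we can write
$$
{\bf t}(x)=\str g+\frac{{\bf h}(x)}{q(x)}-\frac{\tilde{\bf h}(x+\ka)}{q(x+\ka)}\,,
$$
where the operator polynomials ${\bf h},\tilde{\bf h}$ have degree less than $N$ and depend holomorphically on $z$. For distinct $z_i$, with $z_{ij}=z_i-z_j$, the residues of ${\bf h}/q$ and $\tilde{\bf h}/q$ are
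$$
\begin{aligned}
\bH_i&=R_{i,i+1}(z_{i,i+1})\cdots R_{iN}(z_{iN})\,g_i\,R_{i1}(z_{i1})\cdots R_{i,i-1}(z_{i,i-1}),\\
\tilde\bH_i&=R_{i,i-1}(-z_{i,i-1})\cdots R_{i1}(-z_{i1})\,g_i^{-1}R_{iN}(-z_{iN})\cdots R_{i,i+1}(-z_{i,i+1}).
\end{aligned}
$$
They satisfy (\ref{HH}), so ${\bf h}$ and $\tilde{\bf h}$ satisfy (\ref{cong}) for all $q\in U$. Hence every joint eigenvalue of the family ${\bf t}(x)$ has the form
\begin{equation}\label{Lambda}
\Lambda_c(x)=\ep\tr g+\tr\big[L(x-X)^{-1}\big]-\tr\big[L^{-1}(x+\ka-X)^{-1}\big]
\end{equation}
for a unique point $c\in\CC_U$ with $\det(x-X)=q(x)$. We call such points \underline{spectral}.

\paragraph{Fusion.} Let $S_k\subset V^{\otimes k}$ be the subspace on which all $\sP_{ab}=1$ and all $\sQ_{ab}=0$. Let $\Pi_k$ be the invariant projector onto it; it is killed by $1-\sP_{ab}$ and $\sQ_{ab}$ on both sides. For $Sp(2r)$ we have $S_{r+1}=0$, and in this case we only consider $k\le r+1$. Then $\ka+k-1\ne0$ for all $k\ge1$ under consideration, and $\str_{S_k}g$ is the coefficient of $u^{-k}$ in
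\begin{equation}\label{E}
E(u)=(1-u^{-2})\det(1-g/u)^{-\ep}=u^\ka/\Phi(u).
\end{equation}

Since $R(1)=2\Pi_2$, the Yang--Baxter equation shows that $R_{10}(x)R_{20}(x+1)\cdots R_{k0}(x+k-1)$ preserves $S_k\otimes V$. Its restriction is
\begin{equation}\label{fusedR}
R^{(k)}(x)=1+\frac{k\,\Pi_k\sP_{10}\Pi_k}{x}-\frac{k\,\Pi_k\sQ_{10}\Pi_k}{x+\ka+k-1}\,.
\end{equation}
To see this, expand the product between two projectors. Words containing both $\sP$ and $\sQ$ vanish, because $\sP_{a0}\sQ_{b0}=\sQ_{ab}\sP_{a0}$ and $\sQ_{a0}\sP_{b0}=\sP_{b0}\sQ_{ab}$. The other words reduce to one letter, because $\sP_{a0}\sP_{b0}=\sP_{ab}\sP_{a0}$ and $\sQ_{a0}\sQ_{b0}=\sP_{ab}\sQ_{b0}$, and their coefficients telescope.

The split Casimir operator acts on $S_k\otimes V$ as $F=\sum_a(\sP_{a0}-\sQ_{a0})$. Computing $F^2$ by the same rules gives
\begin{equation}\label{poly}
x(x+\ka+k-1)\big(R^{(k)}(x)-1\big)=xF+\tfrac12\big(F^2+(2\ka+k-1)F-k\big).
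\end{equation}
The fused transfer matrices are
$$
{\bf t}_k(x)=\str_{S_k}\,g\,R^{(k)}_1(x-z_1)\cdots R^{(k)}_N(x-z_N),\qquad {\bf t}_0=1 .
$$

\noindent{\bf Lemma 1.} {\em Suppose $z_{ij}\notin\frac12\mathbb Z$ for $i\ne j$, and let $c$ be spectral. Let $\psi_+^\sigma$ be the Baker function of $\sigma c$. Then ${\bf t}_k(x)$ acts on the corresponding eigenvectors by
\begin{equation}\label{Lk}
\Lambda_k(x)=\frac1{2\pi i}\oint\Phi(u)^{-1}\psi_-(x,u)\,\psi^\sigma_+(y,u)\,du,\qquad y=x+k+\ka-1,
\end{equation}
where the integral is taken over a large circle.}

\noindent{\em Proof.} By (\ref{fusedR}), ${\bf t}_k(x)$ has only simple poles, at $x=z_i$ and at $y=z_i$. We claim that
\begin{equation}\label{fusion}
\Res_{x=z_i}{\bf t}_k(x)=\bH_i\,{\bf t}_{k-1}(z_i+1),\qquad
\Res_{y=z_i}{\bf t}_k(x)=-{\bf t}_{k-1}(z_i-\ka-k+1)\,\tilde\bH_i .
\end{equation}
The right side of the first formula is the residue of the supertrace of $\sT_1(x)\cdots\sT_k(x+k-1)$ over $V\otimes S_{k-1}$. In this residue the factor belonging to the $i$-th site, which we denote here by $0$, is
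$$
\sP_{10}R_{20}(1)\cdots R_{k0}(k-1)=R_{21}(1)\cdots R_{k1}(k-1)\,\sP_{10}.
$$
It preserves $S_{k-1}$ and begins with $R_{21}(1)=2\Pi_2$, so its image lies in $S_k\otimes V$. All the other factors preserve $S_k$. The supertrace may therefore be taken over $S_k$, which proves the first formula. The second follows from it by transposition in all sites, since (\ref{fusedR}) gives
\begin{equation}\label{cross}
{\bf t}_k(x;z)^t={\bf t}_k(-x-\ka-k+1;-z).
\end{equation}

The functions (\ref{Lk}) have the same poles. They satisfy (\ref{fusion}) by (\ref{psires}), and they have the same limits at $x=\infty$ by (\ref{E}). Also $\Lambda_0=1$. The lemma follows by induction on $k$. $\blacksquare$

\paragraph{Distant sites.} Let $z_i=\ell\zeta_i$ with distinct $\zeta_i$ and $\ell\to\infty$. Then $\bH_i\to g_i$, and $V^{\otimes N}$ splits into invariant subspaces converging to $V_{\la_1}\otimes\dots\otimes V_{\la_N}$. By first order perturbation theory, on such a subspace
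\begin{equation}\label{pert}
\ell\,(\bH_i/\la_i-1)\ \longrightarrow\ \sum_{j\ne i}\frac{F^g_{ij}}{\zeta_i-\zeta_j}\,.
\end{equation}
Here $F^g_{ij}$ is the compression of $\sP_{ij}-\sQ_{ij}$ to $V_{\la_i}\otimes V_{\la_j}$, that is, the split Casimir operator of $G_g$.

\noindent{\bf Lemma 2.} {\em (a) If $g$ is admissible, then for generic $z$ every generalized joint eigenspace of the $\bH_i$ is an irreducible representation of $G_g$.

(b) Let $G=O(n)$ and let $g$ have distinct eigenvalues. Then for $z$ in a nonempty open set, every spectral point satisfies $B_\la=0$ for all eigenvalues $\la\ne\pm1$ of $g$.}

\noindent{\em Proof.} (a) It is enough to prove this in a limit, since generalized eigenspaces can only split under perturbation. For $|\zeta_1|\ll\dots\ll|\zeta_N|$, the operator (\ref{pert}) multiplied by $\zeta_i$ tends to $J_i=\sum_{j<i}F^g_{ij}$.

Tensor an irreducible representation of highest weight $\mu$ with $V_{\la_i}$. The result is multiplicity free. On its summands $\mu\pm e_a$ the operator $J_i$ takes the distinct values $\pm(\mu+\rho)_a$, up to a common shift and sign; here $\rho$ is the Weyl vector, and for a general linear factor only one of the two signs occurs. For an odd orthogonal factor there may also be a summand $\mu$. It corresponds to the value $-\frac12$ and occurs only if all $(\mu+\rho)_a>\frac12$. Thus the eigenvalues of the $g_i$ and $J_i$ separate all the paths in the branching graph.

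(b) Let $I$ and $I'$ be the sets of sites with $\la_i=\la$ and $\la_i=1/\la$. We may assume $|I|\ge|I'|$. By (\ref{lax}) and (\ref{pert}), the block of $\ell(L/\la-1)$ belonging to the eigenvalues of $L$ near $\la$ tends to the matrix $L_I$ of the form (\ref{chart}) with
$$
p_i=\sum_{j\in I\setminus\{i\}}\frac1{\zeta_i-\zeta_j}-\sum_{j\in I'}\frac1{\zeta_i-\zeta_j}\,,\qquad i\in I .
$$
The corresponding block of $v$ tends to a multiple of $(1,\dots,1)^T$. Define $L_{I'}$ symmetrically. We claim that for generic $\zeta$ the matrix $L_{I'}$ is invertible and $(1,\dots,1)^T$ is cyclic for $L_I$.

Suppose first that $I'$ is empty, and use the notation (\ref{chart}). Then $wL_I=0$, and by (\ref{cm}) the row $wA^jL_I$ equals $(|I|-j)wA^{j-1}$ plus rows with lower powers of $A$. So $L_I$ is a single nilpotent Jordan block with left kernel $\mC w$. Since $wv\ne0$, the vector $v$ is cyclic. In general, move each site of $I'$ towards its own site of $I$, at distinct rates. The corresponding diagonal entries of $L_I$ and $L_{I'}$ tend to infinity at distinct rates, and all other entries stay bounded. The remaining block of $L_I$ tends to the matrix just considered. This proves the claim.

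Hence for large $\ell$ we have $W_{1/\la}=\OO_{1/\la}$, and the projection of $v$ is cyclic in the generalized $\la$-eigenspace of $L$. By (\ref{cm}), $w(u-L)^{-1}v=\tr(u-L)^{-1}$ has only simple poles. By cyclicity, $w(u-L)^{-1}$ then has at most a simple pole at $\la$. Since $\Phi(\la)=0$, we get $B_\la=0$, and by symmetry $B_{1/\la}=0$. $\blacksquare$

\section{Statement of duality}

Write $V^{\otimes N}=\bigoplus_\mu V(\mu)\otimes M_\mu$, where $V(\mu)$ runs over the irreducible representations of $G_g$ that occur.

\noindent{\bf Theorem.} {\em Let $G=O(n)$, $n\ge3$, or $G=Sp(n)$, and let $g\in G$ be semisimple. Let $z_1,\dots,z_N$ be complex numbers, not necessarily distinct, with $z_i-z_j\ne\pm1,\pm\ka$. Let $\mathcal F_z\subset\CC_N^*$ be the fibre $\det(x-X)=\prod_i(x-z_i)$.

(1) The map $c\mapsto\Lambda_c(x)$ given by (\ref{Lambda}) is a bijection from $\ZZ_g\cap\mathcal F_z$ onto the set of joint eigenvalues of the transfer matrices ${\bf t}(x)$. For distinct $z_i$, the velocities $H_i$ are the eigenvalues of the $\bH_i$.

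(2) For every $j$, the integral of motion $\tr(L^j-L^{-j})$ at $c$ equals the eigenvalue of $\sum_i(g_i^j-g_i^{-j})$ on the corresponding eigenspace.

(3) Let $g$ be admissible. Then the connected components $\ZZ_\mu$ of the Lagrangian submanifold $\ZZ_g$ are in bijection with the $M_\mu$. The algebra generated by the ${\bf t}(x)$ on $M_\mu$ is the ring of functions on the scheme $\ZZ_\mu\cap\mathcal F_z$, and $M_\mu$ is its regular representation. Every joint eigenspace of the ${\bf t}(x)$ in $V^{\otimes N}$ is an irreducible representation of $G_g$.

(4) If in addition $g$ lies in the compact form of $G$ and all $z_i$ are imaginary, then the ${\bf t}(x)$ are diagonalizable, and $\ZZ_g$ meets $\mathcal F_z$ transversally in $\sum_\mu\dim M_\mu$ points.}

The periodic homogeneous chain is the case $g=1$, $z_i=0$. Parts (1) and (2) apply to it for all $G$, and parts (3) and (4) for $O(2r+1)$ and $Sp(2r)$.

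\paragraph{Example.} Let $N=2$, $g=1$ and $z=z_1-z_2$. On traceless tensors $H_1$ and $H_2$ take the values $1\pm1/z$, and $L$ is unipotent, as for $GL(n)$. On the singlet,
$$
H_1=1+\frac1z-\frac{\delta}{z+\ka}\,,\qquad H_2=1-\frac1z+\frac{\delta}{z-\ka}\,,\qquad
\det L=1,\qquad T:=\tr L=2+\frac{2\ka\delta}{z^2-\ka^2}\,.
$$
The time one flow of $\tr\log\Phi(L)$ sends $X$ to
$$
X'=X+\frac{\ka T+\delta}{T^2-4}\,(L-L^{-1}).
$$
Clearly $\tr X'=\tr X$. The equality $\tr X'^2=\tr X^2$ reduces to $z(H_1-H_2)+\ka T+\delta=0$, which holds because $\delta=2\ka+2$. So the particles do return to $z_1$ and $z_2$.

\paragraph{Example.} Admissibility cannot be dropped in (3). For $O(4)$ and $g=1$, the transfer matrix is proportional to the tensor square of the $GL(2)$ transfer matrix. For $N=4$ and generic $z$ the latter has two singlet eigenvectors $e_1,e_2$. Then $e_1\otimes e_2$ and $e_2\otimes e_1$ have the same eigenvalue and span a reducible representation of $O(4)$.

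\paragraph{Proof of duality.} Joint eigenvalues of commuting operators depend continuously on parameters. So for fixed $g$ the spectral points form an analytic subset of $\CC_U$, finite over $U$, and each of its irreducible components maps onto $U$.

\noindent\underline{Step 1: spectral points are reversible for $Sp(2r)$.} By continuity we may take $z$ as in Lemma 1. Put $\varphi(x,u)=q(x)\psi_-(x,u)$. By (\ref{psires}),
\begin{equation}\label{phi}
\varphi(z_i,u)=a_i\,\varphi(z_i+1,u),\qquad a_i\ne0 .
\end{equation}
For $y-x\in\mathbb Z$ let
$$
\Gamma(x,y)=\sum_{\la\ne0}\Res_{u=\la}\Phi(u)^{-1}\varphi(x,u)\varphi(y,u^{-1})\frac{du}u\,,\qquad\Gamma_k(x)=\Gamma(x,x+k).
$$
The function $\Phi^{-1}$ is a Laurent polynomial which changes sign under $u\mapsto1/u$. Hence $\Gamma$ is symmetric, and each $\Gamma_k$ is a polynomial of degree less than $2N$.

By (\ref{Wsigma}) and the uniqueness in (v), $\psi^\sigma_+(x-1,u)$ is proportional to $u^{-1}\psi_-(x,u^{-1})$, with a coefficient independent of $u$. Since ${\bf t}_{r+1}=0$, Lemma 1 shows that the integrand of $\Gamma(x,x)$ has zero integral over a large circle. The substitution $u\mapsto1/u$ gives the same for a small circle. Thus $\Gamma_0=0$.

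In $\Gamma(x,x)$, replace both factors $\varphi(x,\cdot)$ by $\varphi(x,\cdot)-a_i\varphi(x+1,\cdot)$. The result is $-2a_i\Gamma_1(x)$, and by (\ref{phi}) it has a double zero at $z_i$. So $\Gamma_1=0$. If $k\ge2$ and $\Gamma_{k-1}=0$, then (\ref{phi}) shows that $\Gamma_k$ vanishes at the $2N$ distinct points $z_i$ and $z_i+1-k$. Hence $\Gamma_k=0$ for all $k\ge0$.

The contribution of $\la$ to $\Gamma_k(x)$ is $\la^k$ times a polynomial in $x$ and $k$. So each contribution vanishes separately, which means that all $B_\la=0$.

\noindent\underline{Step 2: spectral points are reversible for $O(n)$.} First let $g$ have distinct eigenvalues, and take $z$ as in Lemma 1. Let $\Sigma'$ be the set of eigenvalues of $g$ other than $\pm1$, and let $y=x+k+\ka-1$.

By (\ref{poly}), $q(x)q(y){\bf t}_k(x)$ is a linear combination of finitely many traces $\tr_{S_k}(gY)$, with $Y$ in the enveloping algebra of the Lie algebra of $G$. Its coefficients are polynomials in $x$ and $k$. The generating function of each such trace is a derivative of (\ref{E}) along the group. Its nonzero poles lie in $\Sigma'$, because a simple eigenvalue $\pm1$ persists for all nearby elements of $G$ and is cancelled by the factor $1-u^{-2}$. Hence for large $k$
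$$
q(x)q(y)\Lambda_k(x)=\sum_{\la\in\Sigma'}\la^k\,\pi_\la(x,k)
$$
with polynomials $\pi_\la$.

Compare this with the evaluation of (\ref{Lk}) by residues. For each nonzero $\la\notin\Sigma'$ the residue at $\la$ must vanish identically in $x$ and $y$. By (v), this means $W_\la(\sigma c)\subset\Phi W_\la(c)$, so (\ref{nested}) holds at $\la$. At the points of $\Sigma'$ it holds for an open set of $z$, by Lemma 2(b). Since $\ZZ_g$ is a closed analytic set and each component of the spectral set maps onto $U$, all spectral points are reversible.

Now let $g$ be any semisimple element. It is a limit of elements $g'$ with distinct eigenvalues, obtained by perturbing its eigenvalues in pairs. The exceptional points of $g'$ and $g$ are the same. For $g'$, the integral of the form in (\ref{B}) over a small fixed circle around $\la$ is zero if $\la$ is not exceptional, and has rank at most one as a kernel in $(x,y)$ if it is. Both properties pass to the limit.

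\noindent\underline{Step 3: the converse, and part (3), for admissible $g$.} The operators
$$
\frac{z_{i,i+1}}{z_{i,i+1}+1}\,\sP_{i,i+1}R_{i,i+1}(z_{i,i+1})
$$
are regular under the condition (\ref{U}). They lift the action of the symmetric group on the $z_i$ to the trivial bundle with fibre $M_\mu$, and they intertwine the transfer matrices. Such an operator is the identity when $z_i=z_{i+1}$, so stabilizers act trivially on the fibres. Averaging local frames over the stabilizers, we see that the bundle descends to $U$, together with the action of ${\bf h}$.

Using the coordinates $(q,h)$, we obtain a coherent sheaf $\mathcal M_\mu$ on $\CC_U$ whose direct image on $U$ is locally free. By Steps 1 and 2 it is supported on $\ZZ_g$. By Lemma 2(a) the operators are diagonalizable for generic $z$. So a function vanishing on $\ZZ_g$ acts by zero for generic $z$, and hence everywhere. Thus $\mathcal M_\mu$ is a module of depth $N$ on the $N$-dimensional manifold $\ZZ_g\cap\CC_U$. By the Auslander--Buchsbaum formula it is locally free.

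Each connected component of $\ZZ_g$ meets $\CC_U$ in a connected or empty set. Hence $\mathcal M_\mu$ has constant rank on it, and a component on which this rank is positive maps onto $U$. By Lemma 2(a), the sum of these ranks over all $\mu$ is at most one. So the $\mathcal M_\mu$ are line bundles on disjoint nonempty sets of components. By Proposition 2 there are no more components than there are labels $\mu$. Therefore each $\mathcal M_\mu$ occupies exactly one component $\ZZ_\mu$, and every component is occupied. This proves (1) for admissible $g$.

Restricting $\mathcal M_\mu$ to $\mathcal F_z$ shows that $M_\mu$ is the regular representation of the ring of functions on $\ZZ_\mu\cap\mathcal F_z$. This ring is generated by the coefficients of $h$. Its local rings are complete intersections, so they have one-dimensional socles. Hence each joint eigenspace in $M_\mu$ is a line, and (3) follows.

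\noindent\underline{Step 4: the converse for non-admissible $g$.} Remove from $V$ those of the spaces $V_{\pm1}$ which have even dimension. Let $2s$ be the dimension removed and $g_0$ the restriction of $g$ to the rest. For $\gamma\in(\mC^*)^s$ put $g_\gamma=g_0\oplus\diag(\gamma_j,\gamma_j^{-1})$. Then $g=g_{\gamma^0}$ with $\gamma_j^0=\pm1$, and $g_\gamma$ is admissible for generic $\gamma$. By continuity it suffices to show that any $c\in\ZZ_g$ is a limit of points of $\ZZ_{g_\gamma}$ with generic $\gamma\to\gamma^0$.

Fix $N_0=N,N_1,\dots,N_s$. Let $\YY$ be the set of tuples $(\gamma;c_0,\dots,c_s)$ with
$$
c_j\in\CC^*_{N_j},\qquad (c_{j-1},c_j)\in\HH_{u-\gamma_j},\qquad c_s\in\ZZ_{g_0}.
$$
The manifold $\HH_{u-\gamma}$ is a translate of $\HH_u$. So Propositions 1 and 2 show that every component of $\YY$ has dimension at least $N+s$. The function $\Phi$ for $g_\gamma$ is proportional to the one for $g_0$ multiplied by $\prod_j(u-\gamma_j)(u^{-1}-\gamma_j)$. Hence the pairing (\ref{B}) for $c_0$ is a restriction of the one for $c_s$, and $c_0\in\ZZ_{g_\gamma}$.

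We claim that the $N_j$ can be chosen so that the set of tuples with $\gamma=\gamma^0$ and $c_0=c$ is finite and nonempty. Let $\la=\pm1$ and $\dim V_\la=2e>0$. The pairing (\ref{B}) is a symmetric form on germs at $\la$, of rank at most one on $W=W_\la(c)$. By (i), such a tuple amounts to the choice, for each such $\la$, of a flag $W\subset W^1\subset\dots\subset W^e$ with one-dimensional steps, such that the form has rank at most one on $W^e$.

Let $W^\vee$ be the orthogonal complement of $W$ and $W^\circ=W\cap W^\vee$. The quadratic space $W^\vee/W^\circ$ is nondegenerate. It has dimension $2e$ if the rank on $W$ is one, and $2e-1$ if it is zero. Adding to $W$ an $e$-dimensional subspace, isotropic in the first case and of rank one in the second, gives a suitable $W^e$. Moreover, every suitable $W^e$ is orthogonal to the isotropic subspace $W^\circ$.

The suitable flags therefore form a nonempty projective subvariety of a flag manifold. The numbers $N_j$ record the orders of the added vectors (see (\ref{dj}) below), that is, the Schubert cell of the flag. A minimal cell meeting this subvariety meets it in a set which is both projective and affine, hence finite. This proves the claim.

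Next, $\ZZ_g$ is covered by finitely many families of dimension at most $N$. Indeed, a point $\la\in\Sigma$ contributes at most $|\nu(\la)|$ parameters, and a pair $\la,1/\la\notin\Sigma$ of eigenvalues of $L$ contributes $1+|\nu(\la)|\le2|\nu(\la)|$. So at one of the tuples just found, the fibre of $\YY$ over $\gamma^0$ has dimension at most $N$. The projection of $\YY$ to $\gamma$ is therefore open at this tuple, which gives the required approximation. Part (1) is proved.

\noindent\underline{Step 5: parts (2) and (4).} On $\ZZ_g$ the eigenvalues of $L$ outside $\Sigma$ come in mutually inverse pairs, so $\tr(L^j-L^{-j})$ takes finitely many values. The operator $\sum_i(g_i^j-g_i^{-j})$ is diagonalizable and commutes with ${\bf t}(x)$. Both sides of (2) are thus constant along each branch of the joint spectrum over $U$. They agree for distant sites, where $L\to\diag(\la_i)$.

For (4), choose a Hermitian structure on $V$ invariant under the compact form. The antilinear automorphism $Y\mapsto(Y^\dagger)^t$ fixes $g$, $\sP$ and $\sQ$. Together with (\ref{cross}) this gives ${\bf t}(x)^\dagger={\bf t}(-\bar x-\ka)$. So the ${\bf t}(x)$ are normal operators, and the rings in (3) are reduced. $\blacksquare$

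\paragraph{Gaudin limit.} Let $\omega$ be a semisimple element of the Lie algebra of $G$, let the $z_i$ be distinct, and put
$$
\bH_i^{\rm G}=\omega_i+\sum_{j\ne i}\frac{\sP_{ij}-\sQ_{ij}}{z_i-z_j}\,.
$$
Let $c$ be the Calogero--Moser point (\ref{chart}) with $\zeta_i=z_i$. Take (\ref{wilson}) as $\psi_+$, put $\psi_-=e^{-xu}(1+w(x-A)^{-1}(u-L)^{-1}v)$, and define
$$
B_\la(x,y)=\Res_{u=\la}\ u^{-\ep}\det(u-\omega)\,\psi_\ep(x,u)\,\psi_\ep(y,-u)\,du .
$$
{\em Then the momenta $p_i$ are joint eigenvalues of the $\bH_i^{\rm G}$ if and only if $B_\la=0$ for all $\la\in\mC$, except that for $G=O(2r)$ the function $B_0$ is only required to factorize.}

For necessity, apply the theorem with the twist $e^{\eta\omega}$ and inhomogeneities $z_i/\eta$. Then $\bH_i=1+\eta\bH_i^{\rm G}+O(\eta^2)$. After the substitution $(x,u)\mapsto(x/\eta,e^{\eta u})$, the functions (\ref{psi}) converge to the new $\psi_\pm$ as $\eta\to0$, and the integrals over small circles pass to the limit as in Step 2.

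For sufficiency, the proofs of Proposition 2, Lemma 2(a) and Steps 3 and 4 apply with the following replacements. The inversion of $u$ becomes $u\mapsto-u$, the function $\Phi$ becomes $\det(u-\omega)^\ep/u$, and $\sigma c$ becomes $(A^T,-L^T,w^T,v^T)$. The set $U$ consists of polynomials with simple roots, and the symmetric group acts by permuting the tensor factors.

\section{Conclusion}

The orthogonal and symplectic chains are dual to the same classical system as the $GL(n)$ chain. Only the odd integrals $\tr(L^j-L^{-j})$ remain fixed by the quantum numbers. The other equations say that the trajectory of $\tr\log\Phi(L)$ has a turning point at time $1/2$, in a sense which remains meaningful when the spectrum of $L$ meets the zeros and poles of $\Phi$.

Two questions about these chains are not settled here. We have excluded the resonances $z_i-z_j=\pm1,\pm\ka$. For non-admissible twists, including the periodic $O(2r)$ chain, we have found the set of eigenvalues but not their multiplicities. The $O(4)$ example indicates that the spinor transfer matrices must be added in that case, as in the conjectural description of \cite{EV}.

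It is natural to look for trigonometric and orthosymplectic versions of the theorem. One may also try to combine the reflection of time with the reflection of space of \cite{VZZ,KSS}, which should describe open $O(n)$ and $Sp(n)$ chains.

\section*{Appendix: proof of Proposition 1}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\paragraph{Reduction to a monomial.} Fix any pair $(c,c')$. Surround the eigenvalues of $L$ and $L'$ and the zeros and poles of $\Phi$ by small disjoint discs. By (ii), near $(c,c')$ the set $\HH_\Phi$ is a product over these discs. In each disc $\Phi=(u-\la)^m\phi$ with $\phi$ invertible. By (iii), $\phi$ can be removed by a symplectic map. We may also translate $u$, and interchange $c$ and $c'$ if $m<0$. It remains to prove that for $m\ge0$
$$
\HH_m=\big\{(c,c')\in\CC_N\times\CC_{N'}:\ u^mW_\la(c)\subset W_\la(c')\hbox{ for all }\la\in\mC\big\}
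$$
is a closed Lagrangian submanifold. For $m=0$ it is the diagonal or empty, by (i).

Write Wilson's function (\ref{wilson}) as $\psi=\KK_ce^{xu}$, where
$$
\KK_c=1-\sum_{a,b\ge0}(wL^aA^bv)\,x^{-b-1}\partial^{-a-1},\qquad \partial=\partial/\partial x .
$$
The coefficients of $\KK_c$ generate the ring $\mC[\CC_N]$. Indeed, this ring is generated by traces of words in $A$ and $L$. By (\ref{cm}), the letters in $\tr(\cdots)$ and in $w(\cdots)v$ may be permuted modulo polynomials in such invariants of shorter words. One concludes by induction on the length, using
$$
(b+1)\tr L^aA^b=wL^aA^bv+\sum_{i=0}^{b-1}wA^{b-i}L^aA^iv .
$$

\paragraph{One B\"acklund transformation.} Put $\tau=\det(x-A)$, and use primes for the objects attached to $c'$. We claim that $(c,c')\in\HH_1$ if and only if
\begin{equation}\label{back}
u\psi=\DD\psi',\qquad \DD=\partial+\partial_x\log(\tau'/\tau).
\end{equation}
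Sufficiency follows from (v). Conversely, for $(c,c')\in\HH_1$ the function $e^{-xu}(u\psi-\DD\psi')$ is rational in $u$ and vanishes at infinity. By (iii) it lies in $W_\la(A'-x,L',v',w')$ for all $\la$. So it equals $w'(u-L')^{-1}\xi$ with $(A'-x)\xi=0$, and it vanishes for generic $x$. In particular, $\HH_1$ is Zariski closed.

By (iii), $\HH_1$ is invariant under the symplectic maps $A\mapsto A+f(L)$, $A'\mapsto A'+f(L')$, where $f$ is a polynomial. Shiota's lemma \cite[Section 5]{Wilson} states that for any point of $\CC_N$ there is a polynomial $f$ for which $A+f(L)$ has distinct eigenvalues. This is an open condition on $f$, so a generic $f$ works for both $c$ and $c'$. It is thus enough to study $\HH_1$ in the charts (\ref{chart}).

In this chart, $\psi$ is the only function of the form $e^{xu}(1+\sum_ib_i(u)/(x-\zeta_i))$ whose Laurent expansion at each $\zeta_i$ is proportional to $(x-\zeta_i)^{-1}+p_i+O(x-\zeta_i)$. If $\zeta_i=\zeta'_l$, then $\DD$ is regular at this point and $\DD\psi'$ has a double pole, which contradicts (\ref{back}). Otherwise, expanding at $\zeta_i$ and $\zeta'_l$ shows that (\ref{back}) is equivalent to
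$$
p_i=\frac{\partial S}{\partial\zeta_i}\,,\qquad p'_l=-\frac{\partial S}{\partial\zeta'_l}\,,\qquad
e^S=\frac{\prod_{i<j}(\zeta_i-\zeta_j)\prod_{l<l'}(\zeta'_l-\zeta'_{l'})}{\prod_{i,l}(\zeta_i-\zeta'_l)}\,.
$$
This is a smooth Lagrangian graph. The resulting matrices $L$ and $L'$ are the two matrices in the determinant identity of \cite{GZZ}, recalled in \cite{VZZ}, at zero twist.

\paragraph{Chains of transformations.} Let $m\ge2$ and $(c,c')\in\HH_m$. Let $d_1>\dots>d_m$ be the orders which occur in $W_0(c')$ but not in $u^mW_0(c)$. Adjoin to $u^mW_0(c)$ vectors of $W_0(c')$ of these orders, one at a time, and multiply the $j$-th space so obtained by $u^{j-m}$. At $\la\ne0$ take $u^jW_\la(c)$. By (i), this gives a chain
$$
c=c_0,\ c_1,\dots,\ c_m=c',\qquad c_j\in\CC_{N_j},\qquad(c_{j-1},c_j)\in\HH_1 .
$$
For any pair in $\HH_1$, comparing the sums of the orders shows that $N_{j-1}-N_j$ is the order of the vector adjoined to $uW_0(c_{j-1})$. Hence
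\begin{equation}\label{dj}
d_j=N_{j-1}-N_j+m-j .
\end{equation}
For a strictly decreasing sequence $d$, let $\YY_d$ be the scheme-theoretic fibre product of $m$ manifolds $\HH_1$ with the sizes given by (\ref{dj}). We have shown that $\HH_m$ is the union of the images of the $\YY_d$. Finitely many $d$ suffice, since the orders $d_j$ are bounded in terms of $N$, $N'$ and $m$.

We show that $\YY_d\to\CC_N\times\CC_{N'}$ is a closed embedding. Let $\mathcal R\subset\mC[\YY_d]$ be the subring generated by the functions of $c_0$ and $c_m$. Equation (\ref{back}) holds on each factor $\HH_1$. So, as series in $x^{-1}$ and $\partial^{-1}$ over $\mC[\YY_d]$,
$$
\KK_{c_0}\partial^m\KK_{c_m}^{-1}=\DD_1\cdots\DD_m,\qquad \DD_j=\partial+\partial_x\log(\tau_j/\tau_{j-1}).
$$
The coefficients of this operator lie in $\mathcal R$, and by (\ref{dj})
\begin{equation}\label{indicial}
\DD_1\cdots\DD_m\,x^\alpha=\prod_{j=1}^m(\alpha-d_j)\,x^{\alpha-m}+\hbox{lower powers of }x .
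\end{equation}
The operator kills the series $\tau_{m-1}/\tau_m=x^{d_m}+\dots$. Since $d_m$ is the smallest root in (\ref{indicial}), the coefficients of this series are found recursively, with division only by nonzero integers. They therefore lie in $\mathcal R$. So do the coefficients of $\DD_m$ and of $\KK_{c_{m-1}}=\DD_m\KK_{c_m}\partial^{-1}$. Thus all functions of $c_{m-1}$ lie in $\mathcal R$. Repeating the argument with the shorter chain gives $\mathcal R=\mC[\YY_d]$, as required. Formula (\ref{indicial}) also shows that the endpoints determine $d$, so the images of different $\YY_d$ are disjoint.

It remains to prove that $\YY_d$ is smooth and Lagrangian. The fibre product is transversal if the difference map from the sum of the tangent spaces of the $m$ factors to $\bigoplus_{j=1}^{m-1}T\CC_{N_j}$ is onto. Each factor is Lagrangian. So the symplectic forms identify the annihilator of the image of this map with the space of tuples $(\xi_1,\dots,\xi_{m-1})$ such that
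$$
(0,\xi_1),\ (\xi_1,\xi_2),\ \dots,\ (\xi_{m-1},0)
$$
are tangent to the respective factors. This is the kernel of the tangent map of $\YY_d\to\CC_N\times\CC_{N'}$, and it is zero because that map is a closed embedding. Hence $\YY_d$ is smooth of dimension $N+N'$. The symplectic forms of consecutive members of the chain agree on it, so it is Lagrangian. Thus $\HH_m$ is a finite disjoint union of closed Lagrangian submanifolds. $\blacksquare$

\end{document}
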